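\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}

\title{Derived invariance of self-injectivity via Fitting's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Al-Nofayee and Rickard proved that self-injectivity of finite-dimensional algebras over an algebraically closed field is preserved by derived equivalence. Their proof rests on a geometric rigidity theorem for tilting complexes. We give a short proof from Fitting's lemma, with no rigidity and no geometry. It works unchanged for all Artin algebras.
\end{abstract}

\maketitle

\section{Introduction}

For a ring $A$, let $D(A)$ be the derived category of all left $A$-modules. Two rings are \emph{derived equivalent} if their derived categories are equivalent as triangulated categories.

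\begin{theorem}
Let $A$ and $B$ be derived equivalent Artin algebras, for example finite-dimensional algebras over any field. If $A$ is self-injective, then so is $B$.
\end{theorem}

\subsection*{Previous results}
Rickard proved the analogous statement for symmetric algebras \cite[Corollary 5.3]{Ri2}. Over an algebraically closed field, the Theorem is due to Al-Nofayee and Rickard \cite[Theorem 2.1]{AR}. They first show that every tilting complex over $A$ is periodic under the Nakayama functor $\nu$. For this they need the theorem of Huisgen-Zimmermann and Saor\'in \cite{HS} that there are, up to isomorphism, only finitely many tilting complexes with prescribed terms. That theorem is proved by studying orbits in varieties of complexes or, in \cite{AR}, by lifting tilting complexes and applying Artin approximation.

The shortest complete proof I know of is Aihara's \cite[Theorem A.4 and Corollary A.5]{Ai}. It combines the same finiteness theorem with the partial order on silting objects. Xi and Zhang \cite[Corollary 5.3]{XZ} treat arbitrary fields by passing to the algebraic closure and quoting \cite{AR}.

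Rickard and Rouquier \cite[Corollary 3.12]{RR} give a brief argument without rigidity. As written in the arXiv version, it infers that certain $B$-modules are projective from the fact that they are perfect, which by itself gives only finite projective dimension. These modules are the indecomposable injectives, so this step is the Theorem itself. Xi and Zhang \cite[Section 5]{XZ} also report a difficulty with this passage.

\subsection*{What is new}
We follow the image of $A$ in $D(B)$, rather than the image of $B$ in $D(A)$. For basic $A$, this object is obviously fixed by $\nu$, so no periodicity has to be proved. Represent it by a minimal complex of projectives $P$. We show that any quasi-isomorphism $P\to\nu P$ is bijective in every degree. The terms of $P$ are then injective, and the Theorem follows.

Fitting's lemma is the only finiteness input. The proof needs no varieties, deformation theory, two-sided tilting complexes, silting theory or change of field. It also covers Artin algebras that are not algebras over a field, a case I have not found in the literature.

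Iterating the Nakayama functor is an idea from \cite{AR}. The Lemma in Section 3 is a twisted form of the familiar description of right minimal morphisms \cite[Section I.2]{ARS}.

\section{Standard facts}

Let $R$ be a commutative artinian ring and put $(-)^\vee=\Hom_R(-,E)$, where $E$ is the injective envelope of $R/\rad R$. All algebras are $R$-algebras of finite length over $R$, and equivalences are $R$-linear. (The final Remark explains why linearity is no restriction.) For the theorem of \cite{AR}, take $R=E$ to be the ground field.

An object of $D(A)$ is \emph{perfect} if it is isomorphic to a bounded complex of finitely generated projective modules. We always represent it by such a complex $P$, so that morphisms out of it are homotopy classes of chain maps. By removing contractible summands, one can make $P$ \emph{minimal}, meaning that $d(P^{i-1})\subseteq\rad P^i$ for all $i$.

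The Nakayama functor $\nu=\nu_A=A^\vee\otimes_A-$ takes finitely generated projective modules to injective modules. We apply it to perfect complexes term by term. We use two well-known facts about it, and recall their proofs.

\smallskip
\noindent\textbf{(1)} \emph{A triangle equivalence $F\colon D(A)\to D(B)$ preserves perfect objects, and $F\nu X\cong\nu FX$ naturally in the perfect object $X$.}

Indeed, the perfect objects are the compact ones. For $Q$ finitely generated projective, there is a natural isomorphism $\Hom_A(M,\nu Q)\cong\Hom_A(Q,M)^\vee$. Applied termwise, it gives $\Hom(Y,\nu X)\cong\Hom(X,Y)^\vee$ in the derived category, naturally in perfect $X$ and arbitrary $Y$. Hence
\[
\Hom(FY,F\nu X)\cong\Hom(X,Y)^\vee\cong\Hom(FX,FY)^\vee\cong\Hom(FY,\nu FX),
\]
and Yoneda's lemma applies. (Compare \cite[Proposition 5.2]{Ri2} and \cite[Lemma 4.2]{XZ}.)

\smallskip
\noindent\textbf{(2)} \emph{If $A$ is basic and self-injective, then $\nu$ is twisting by an $R$-algebra automorphism $\sigma$ of $A$. That is, $\nu M$ is $M$ with $a\in A$ acting as $\sigma(a)$. In particular, $A\cong\nu A$.}

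Indeed, as right modules, both $A$ and $A^\vee$ are the sum of one copy of each indecomposable injective. So $A^\vee$ has a free generator $\lambda$. The rule $a\lambda=\lambda\sigma(a)$ defines an algebra endomorphism $\sigma$. It is injective because $A^\vee$ is faithful, and so it is bijective. Now identify $m\in M$ with $\lambda\otimes m\in\nu M$.

\section{The proof}

Let $A$ be self-injective and let $F\colon D(A)\to D(B)$ be a triangle equivalence. By Morita equivalence, we may assume that $A$ is basic.

\begin{lemma}
Consider a commutative square in $D(A)$ or in $D(B)$, with $X$ and $Y$ perfect:
\[
\begin{CD}
X @>{j}>> Y\\
@V{u}VV @VV{g}V\\
\nu X @>{\nu j}>> \nu Y
\end{CD}
\]
Suppose that $g$ is an isomorphism and that $j$ vanishes on no nonzero direct summand of $X$. Then $u$ is an isomorphism.
\end{lemma}

\begin{proof}
By (1), it suffices to work in $D(A)$. Represent $u$ and $g$ by chain maps. By (2), these are $\sigma$-semilinear chain endomorphisms of $X$ and $Y$. Their powers are $A$-linear chain maps $u^n\colon X\to\nu^nX$ and $g^n\colon Y\to\nu^nY$. Stacking the square and its twists gives
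\[
g^n\circ j=(\nu^nj)\circ u^n\qquad\text{in }D(A).
\]
Since $g^n$ is invertible in $D(A)$, the restriction of $j$ to $\ker u^n$ is zero in $D(A)$.

Apply Fitting's lemma to the $R$-linear endomorphism $u$ of the finite length $R$-module $\bigoplus_iX^i$. For large $n$ it gives a $u$-stable decomposition
\[
X=\ker u^n\oplus\im u^n,
\]
with $u$ bijective on $\im u^n$. Both summands are subcomplexes of $A$-modules, because $u^n$ is a $\sigma^n$-semilinear chain map and $\sigma$ is bijective. By the hypothesis on $j$, the summand $\ker u^n$ is zero in $D(A)$, that is, acyclic. So $u$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $P$ be a minimal complex representing $F(A)$. By (1) and (2), there is a quasi-isomorphism $f\colon P\to\nu P$. We show by descending induction that every $f^i\colon P^i\to\nu P^i$ is bijective. This is trivial for large $i$.

Suppose that $f^m$ is bijective for all $m>i$. Then $f$ maps the subcomplex $P^{>i}$ isomorphically onto $\nu P^{>i}$. It therefore induces a quasi-isomorphism $g\colon Y\to\nu Y$, where
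\[
Y=P/P^{>i}=(\cdots\to P^{i-1}\to P^i\to0).
\]
Let $j\colon X\to Y$ be the inclusion of the last term $X=P^i[-i]$, and let $u\colon X\to\nu X$ be given by $f^i$. Then $gj=(\nu j)u$. The kernel of $H^i(j)$ is $d(P^{i-1})\subseteq\rad P^i$, which contains no nonzero direct summand of $P^i$. So $j$ vanishes on no nonzero direct summand of $X$ in $D(B)$. By the Lemma, $f^i=H^i(u)$ is bijective. This completes the induction.

Thus every $P^i\cong\nu P^i$ is injective. Let $S$ be a simple $B$-module. As $F^{-1}S\neq0$, there is an $i$ with
\[
\Hom_{D(B)}(P,S[-i])\cong H^{-i}(F^{-1}S)\neq0.
\]
So there is a nonzero map $P^i\to S$, and the projective cover of $S$ is a direct summand of $P^i$. Hence every indecomposable projective $B$-module is injective, and $B$ is self-injective.
\end{proof}

\begin{remark}
Suppose that the given equivalence $F$ is not assumed to be $R$-linear. The object $T=F^{-1}(B)$ is still a tilting complex: a perfect generator of $D(A)$ with $\Hom(T,T[i])=0$ for $i\neq0$. The Morita theorem for derived categories \cite{Ri1,Ke} says that any such $T$ yields an $R$-linear triangle equivalence between $D(A)$ and $D(\End(T)^{\mathrm{op}})$. The proof above then shows that the Artin $R$-algebra $\End(T)^{\mathrm{op}}$ is self-injective. It is isomorphic to $B$ as a ring, so $B$ is self-injective.
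\end{remark}

\end{document}
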